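\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Grpd}{\mathsf{Grpd}}
\newcommand{\Sk}{\mathsf{SkCat}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\ONE}{\mathbf 1}
\newcommand{\tr}{\triangleright}
\newcommand{\proof}{\medbreak\noindent{\it Proof}\hspace{1em}}
\newcommand{\qed}{\mbox{}\hfill$\square$\medbreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{When do internal groupoids and skeletal\\ categories form a pretorsion theory?}
\author{Claude}
\date{Autonomous unpublished manuscript}

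\begin{document}
\maketitle

\begin{abstract}
We extend the pretorsion theory of groupoids and skeletal categories from $\Cat$ to the categories internal to a base $\E$. It exists over every arithmetic universe, and it exists over an elementary topos if and only if there is a natural numbers object. It exists over a variety of algebras and all its expansions if and only if the variety has a Taylor term. It does not exist over every complete and cocomplete Barr-exact category: commutative monoids and compact Hausdorff spaces are counterexamples.
\end{abstract}

\section{Introduction}

A \emph{pretorsion theory} decomposes each object of a category into a torsion part and a torsion-free part, with exactness measured against a class of trivial objects instead of a zero object (see \cite{FF,FFG}, and \cite{GJ} for a recent approach). A basic example is formed by the equivalence relations and the partial orders among the preordered sets. It remains valid for the preorders internal to any Barr-exact category \cite{FFG2}.

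Borceux, Campanini, Gran and Tholen \cite{BCGT} lifted this example from preordered sets to small categories: the groupoids and the skeletal categories form a pretorsion theory in $\Cat$. Their proof rests on the normal forms for words of arrows due to Isbell \cite{isbell} and B\"orger \cite{borger}. In their Remark~4.4 they point out that this set-theoretical argument does not transfer as it stands to internal categories. They treat only the Mal'tsev varieties, where all internal categories are groupoids. Since then, Hughes and Miranda \cite{HM} have constructed coequalizers of internal categories under elementary hypotheses, but we know of no further case of the internal problem in the literature.

Let us call a finitely complete category $\E$ \emph{admissible} when the internal groupoids and the internal skeletal categories form a pretorsion theory in $\Cat(\E)$. The theorem of \cite{BCGT} says that $\Set$ is admissible. We prove the following.
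\begin{description}
\item[Pretoposes.] Every arithmetic universe is admissible. A locally cartesian closed pretopos, in particular an elementary topos, is admissible if and only if it has a natural numbers object (Theorems \ref{au} and \ref{topos}).
\item[Varieties.] Every variety with a Taylor term is admissible. Every other variety becomes inadmissible when one binary operation is freely added (Theorem \ref{taylor}). A variety of monoids is admissible if and only if its members are semilattices of groups (Corollary \ref{monoids}).
\item[Obstructions.] The statement suggested by \cite{FFG2}, that a Barr-exact category with enough colimits is admissible, is false. It fails even for a complete and cocomplete pretopos (Section \ref{counter}).
\end{description}

The two positive results have different proofs. In an arithmetic universe, composability of two arrows is not decidable, so normal forms need not exist; we use confluence instead. In a variety, the theorem comes from the commutativity of endomorphism monoids, which goes back to Taylor's work on topological algebras \cite{taylor}. An appendix recalls how to obtain natural numbers from integers, following Sattler and W\"arn \cite{SW}.

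\section{Pretorsion theories}

Let $\mathcal T$ and $\mathcal F$ be replete classes of objects in a category. A morphism is \emph{trivial} when it factors through an object of $\calZ=\mathcal T\cap\mathcal F$. A \emph{$\calZ$-kernel} of $q$ is a morphism $k$ such that $qk$ is trivial and every $m$ with $qm$ trivial factors uniquely through $k$. The notion of \emph{$\calZ$-cokernel} is dual.

\begin{definition}[see \cite{FF,FFG}]
The pair $(\mathcal T,\mathcal F)$ is a \emph{pretorsion theory} when
\begin{description}
\item[PT1] all morphisms from an object of $\mathcal T$ to an object of $\mathcal F$ are trivial;
\item[PT2] each object $C$ admits morphisms $k\colon K\to C$ and $q\colon C\to Q$, with $K\in\mathcal T$ and $Q\in\mathcal F$, such that $k$ is a $\calZ$-kernel of $q$ and $q$ is a $\calZ$-cokernel of $k$.
\end{description}
\end{definition}

Let $\E$ have finite limits, and let $C$ be an internal category with domain and codomain morphisms $d_0,d_1\colon C_1\to C_0$. Each object $X$ of $\E$ gives an ordinary category $C(X)=\E(X,C)$. We say that $C$ is a \emph{groupoid}, or is \emph{skeletal} (every isomorphism is an automorphism), when every $C(X)$ is. We define \emph{faithful} and \emph{conservative} (isomorphism-reflecting) internal functors in the same way. The pairs of mutually inverse arrows form a subobject $I(C)$ of $C_1$. It is the object of arrows of a subgroupoid $\Iso(C)$ of $C$, which contains the subgroupoid $\Aut(C)$ of automorphisms.

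From now on $\mathcal T=\Grpd(\E)$ and $\mathcal F=\Sk(\E)$ are the classes of internal groupoids and of internal skeletal categories. A functor with codomain $C$ is then trivial exactly when it factors through $\Aut(C)$, so PT1 always holds. The sufficiency in the next criterion is the argument of \cite[Theorem 4.1]{BCGT}.

\begin{proposition}\label{crit}
The category $\E$ is admissible if and only if, for each internal category $C$, the two functors $d_0,d_1$ from the discrete category on $I(C)$ to $C$ have a coequalizer $q\colon C\to Q$ in $\Cat(\E)$, with $Q$ skeletal and $q$ conservative.
\end{proposition}

\proof
Assume the condition, and let $i\colon\Iso(C)\to C$ be the inclusion. A composite $Hi$ is trivial exactly when $Hd_0=Hd_1$, so $q$ is a $\calZ$-cokernel of $i$. If $qG$ is trivial, then $G$ takes invertible values because $q$ is conservative. Thus $i$ is a $\calZ$-kernel of $q$.

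Conversely, take $k$ and $q$ as in PT2. Since $Q$ is skeletal, $qd_0=qd_1$. If $Hd_0=Hd_1$, then $Hk$ is trivial because $K$ is a groupoid, so $H$ factors uniquely through $q$. Hence $q$ is the coequalizer. The inclusion of $q^{-1}(\Aut(Q))$ in $C$ factors through the groupoid $K$. As $\Aut(Q)=\Iso(Q)$, this shows that $q$ is conservative.
\qed

The functor $C\mapsto C_0$ has a right adjoint, given by the indiscrete categories. Therefore, whenever the above coequalizer exists, $Q_0$ is the coequalizer of $d_0,d_1\colon I(C)\to C_0$ in $\E$.

\section{Some coequalizers in an arithmetic universe}

In this section $\E$ is an \emph{arithmetic universe}: a pretopos in which each object $A$ has a parametrized list object $L(A)$ (see \cite{maietti}). Examples are the elementary toposes with a natural numbers object, and the pretoposes with pullback-stable countable coproducts.

We argue in the internal language, using only coherent formulas, that is, those built from $=$, $\wedge$, $\vee$ and $\exists$. Induction on $\mathbb N=L(1)$ is valid for such formulas, with parameters. Equality and order on $\mathbb N$ are decidable. A list $w$ has a length $|w|$, its letters can be read off by position, and it can be cut uniquely at any position. Concatenation is written as juxtaposition, and $()$ is the empty list.

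Given a graph $s,t\colon G_1\to G_0$, a \emph{path} is a triple $(a,w,b)$ in $G_0\times L(G_1)\times G_0$ such that
$$
s(w)\,(b)=(a)\,t(w)\quad\mbox{in }L(G_0),
$$
where $s$ and $t$ are applied letter by letter. The paths, composed by concatenation, form the free internal category on the graph \cite[Proposition 7.3]{maietti}.

For a relation $R$, viewed as a graph, write $xR^*y$ when there is a path from $x$ to $y$. The relation $R^*$ is reflexive and transitive, and it contains $R$. We shall often use the following principle.
\begin{description}
\item[(Ind)] If a coherent property, possibly with parameters, passes from $x$ to $y$ whenever $xRy$, then it does so whenever $xR^*y$. The same holds for properties passing from $y$ to $x$.
\end{description}
To see this, take the path, with vertices $x_0,\dots,x_n$, as a further parameter. Then prove the property of $x_{\min(k,n)}$, respectively of $x_{\max(n-k,0)}$, by induction on $k$. In particular, $R^*$ is the least preorder containing $R$, so $\E$ has coequalizers.

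Now fix an internal category $C$. The elements of $W=L(C_1)$ are called \emph{words}. As in \cite{BCGT}, we write $f\tr g$ for the composite $gf$. We write $w\to v$ when $v$ is obtained from $w$ by one of the replacements
$$
(f,g)\mapsto(f\tr g)\quad\mbox{if }d_1f=d_0g,
\qquad\qquad
(f)\mapsto()\quad\mbox{if $f$ is an identity},
$$
applied to a factor of $w$. We write $w\approx v$ when there is a word $z$ with $w\to^*z$ and $v\to^*z$. The next lemma takes the place of the Isbell--B\"orger theorem. Its proof is the usual Church--Rosser argument; compare the constructive treatment of free groups in \cite{MRR}.

\begin{lemma}\label{confl}
The relation $\approx$ is a congruence on the monoid $W$.
\end{lemma}

\proof
Write $w\Rightarrow v$ for ``$w=v$ or $w\to v$''. We claim that if $w\Rightarrow u$ and $w\Rightarrow v$, then $u\Rightarrow z$ and $v\Rightarrow z$ for some $z$. It suffices to treat two genuine replacements. Their positions in $w$ can be compared decidably, which leaves four cases.
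\begin{itemize}
\item The two factors are disjoint. Then we perform both replacements.
\item They coincide. Then $u=v$.
\item They are $(f,g)$ and $(g,h)$ within $(f,g,h)$. Then both results reduce to $(f\tr g\tr h)$.
\item One is an identity belonging to the other, a composable pair. Then $u=v$ by the unit laws.
\end{itemize}

Fix $u$. By the claim, the property of $w$ that ``$u\to^*z$ and $w\Rightarrow z$ for some $z$'' passes forwards along $\to$. So by (Ind), if $w\to u$ and $w\to^*v$, then $u\to^*z$ and $v\Rightarrow z$ for some $z$.

It follows that, for fixed $y$, the property $w\approx y$ passes forwards along $\to$, hence along $\to^*$. It clearly passes backwards too. Thus $\approx$ is transitive, and it is obviously reflexive and symmetric. Finally, (Ind) shows that $w\to^*v$ implies $pws\to^*pvs$ for all words $p$ and $s$.
\qed

The empty word reduces only to itself. A word $(f)$ reduces only to itself or, when $f$ is an identity, to $()$. Consequently
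\begin{equation}\label{letters}
\begin{array}{l}
(f)\approx()\ \mbox{ implies that $f$ is an identity;}\\
(f)\approx(g)\ \mbox{ implies that $f=g$ or that both are identities.}
\end{array}
\end{equation}
By a \emph{word of isomorphisms} we mean a word in the image of $L(I(C))$. These words are stable under $\to$, hence under $\to^*$.

\begin{lemma}\label{units}
If a word $w_0$ is invertible in $W/{\approx}$, then $w_0\to^*z$ for some word of isomorphisms $z$.
\end{lemma}

\proof
Let $w$ and $v$ be mutually inverse modulo $\approx$, with $|w|+|v|>0$. Then $wv\to^*()$ in at least one step. We first show that one of the following holds:
\begin{enumerate}
\item[(a)] a replacement can be applied to $w$ or to $v$;
\item[(b)] $w=w'(f)$ and $v=(g)v'$, where $f$ and $g$ are mutually inverse in $C$.
\end{enumerate}
If the first step takes place within $w$ or within $v$, we have (a). Otherwise $w=w'(f)$ and $v=(g)v'$, and the step produces $w'(f\tr g)v'$. This word is not empty, so there is a second step. If it takes place within $w'$ or $v'$, we have (a). If it composes $f\tr g$ with a neighbouring letter, then that letter is composable with $f$ in $w$, or with $g$ in $v$, and we have (a) again.

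In the remaining case $f\tr g$ is an identity, so $(f)(g)\approx()$. Since also $(g)v'w\approx()$, the word $(g)$ is invertible modulo $\approx$, with inverse $(f)$. The composite $g\tr f$ is defined and $(g\tr f)\approx()$, so it is an identity by (\ref{letters}). This gives (b).

Now choose an inverse $v_0$ of $w_0$ and put $n=|w_0|+|v_0|$. Consider the following coherent statement about $k$: there are words $w,v$ and a word of isomorphisms $\alpha$ such that
$$
w_0\approx w\alpha,\qquad wv\approx()\approx vw,\qquad |w|+|v|\le\max(n-k,0).
$$
It holds for $k=0$. It passes from $k$ to $k+1$: if $w$ and $v$ are both empty, keep them; in case (a), perform the replacement; in case (b), use $w'$, $v'$ and $(f)\alpha$. For $k=n$ we get $w_0\approx\alpha$, and any common reduct of these two words is a word of isomorphisms.
\qed

Let $e\colon C_0\to O$ be a morphism, and let $P$ be the free category on the graph $ed_0,ed_1\colon C_1\to O$. If $(a,w,b)$ is a path and $w\to v$, then $(a,v,b)$ is a path; by (Ind) the same holds when $w\to^*v$. By Lemma \ref{confl} and exactness, we obtain an internal category $C_e$, with object of objects $O$, by identifying the parallel paths whose words are related by $\approx$. There is a functor
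$$
q_e\colon C\to C_e,\qquad f\mapsto[\,ed_0f,\ (f),\ ed_1f\,].
$$

\begin{proposition}\label{coeq}
In an arithmetic universe, any two internal functors from a discrete category to $C$ have a coequalizer, which is faithful and conservative. It is the functor $q_e$, where $e$ is the coequalizer of their object parts.
\end{proposition}

\proof
A functor $H\colon C\to D$ coequalizes the pair exactly when $H_0$ factors through $e$. In that case $H$ induces a functor $P\to D$. Its value on a path is unchanged by a replacement, hence by $\to^*$, by (Ind). So it factors through $C_e$. The factorization is unique because $e$ is an epimorphism, $P$ is free, and $C_e$ is a quotient of $P$.

Parallel identities are equal, so $q_e$ is faithful by (\ref{letters}). If $q_e(f)$ is invertible, Lemma \ref{units} shows that $(f)$ reduces to a word of isomorphisms. This word is $(f)$, or else it is empty and $f$ is an identity. In both cases $f$ is invertible.
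\qed

For $\E=\Set$, this recovers Propositions 3.4 and 3.6 of \cite{BCGT}.

\section{The pretorsion theory over a pretopos}

\begin{theorem}\label{au}
For every arithmetic universe $\E$, the pair $(\Grpd(\E),\Sk(\E))$ is a pretorsion theory in $\Cat(\E)$.
\end{theorem}

\proof
Given $C$, let $e$ be the coequalizer of $d_0,d_1\colon I(C)\to C_0$. By Propositions \ref{crit} and \ref{coeq}, it remains to show that $C_e$ is skeletal. By Lemma \ref{units}, an isomorphism of $C_e$ is represented by a path $(a,z,b)$ in which $z$ is a word of isomorphisms. The lists $ed_0(z)$ and $ed_1(z)$ are then one and the same list $\lambda$, and $\lambda\,(b)=(a)\,\lambda$. By induction on the position, every letter of $(a)\,\lambda$ equals $a$. Thus $b=a$.
\qed

For toposes we can prove a converse. Hughes and Miranda \cite{HM} observe that gluing the two ends of an arrow produces a free monoid, and hence natural numbers. Here only isomorphic objects may be glued, and we obtain the integers first.

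\begin{theorem}\label{topos}
A locally cartesian closed pretopos, in particular an elementary topos, is admissible if and only if it has a natural numbers object.
\end{theorem}

\proof
A natural numbers object gives the list objects $L(A)=\sum_{n\in\mathbb N}A^{\{i\mid i<n\}}$, so Theorem \ref{au} applies.

Conversely, apply Proposition \ref{crit} to the indiscrete groupoid $J$ on $1+1$. The coequalizer has a terminal object of objects, so it is an internal monoid $Z$. By extensivity, a functor from $J$ to a monoid $M$ amounts to an invertible global element of $M$. Thus $Z$ is universal among monoids with such an element. The universal property provides a section of the inclusion of the group of units of $Z$. So $Z$ is a group, and it is free on one generator. Proposition \ref{nno} now yields a natural numbers object.
\qed

\section{Some obstructions}\label{counter}

By Proposition \ref{crit}, every category internal to an admissible base has a conservative functor to a skeletal one. We now give examples where no such functor exists. They strengthen, in a sense, the familiar fact that a monoidal category cannot always be made both strict and skeletal (see Isbell's argument in \cite[VII.1]{macl}).

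A category internal to a variety is an ordinary category on which the operations act as functors and satisfy the identities. It is skeletal, and an internal functor is conservative, exactly when this holds for the underlying ordinary category or functor. In particular, a \emph{magma category} is a category $B$ with a functor $B\times B\to B$.

\begin{proposition}\label{bad}
In each of the following varieties of monoids, there is a finite internal category which has no conservative, product-preserving functor to a skeletal magma category:
\begin{enumerate}
\item the commutative monoids satisfying $x^2=x^3$;
\item the monoids satisfying $xyx=xy$;
\item the monoids satisfying $xyx=yx$.
\end{enumerate}
\end{proposition}

\proof
Let $N$ be the full subcategory of pointed sets on $S=\{*,1\}$ and $T=\{*,1,2\}$. Let $s\colon S\to T$ be the inclusion, and let $r\colon T\to S$ be its retraction with $r(2)=*$. Write $u$ both for the identity of $S$ and for the transposition of $1$ and $2$ in $T$. Then $rs=1_S$, while $rus$ is not invertible. Let $J$ be the indiscrete groupoid on $\{0,1\}$. Since $u^2=1$, we have a functor
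$$
\varphi\colon J\times N\to N,\qquad \varphi(i\to j,\,f)=u^jfu^i,
$$
with $\varphi(1_0,s)=s$ and $\varphi(1_1,s)=us$.

For 1, let $B=\ONE+J+N+N'+\{\infty\}$, where $N'$ is a copy of $N$, and the first and last summands are terminal categories. The summand $\ONE$ is the unit. For $a$ in $J$ and $n$ in $N$, put $a\cdot n=n\cdot a=\varphi(a,n)$, taken in $N'$. All other products of two non-units are $\infty$. Any product of three non-units is then $\infty$, and $B$ lies in the first variety.

A product-preserving functor $F$ from $B$ to a skeletal magma category identifies $1_0$ and $1_1$. It therefore identifies the arrows $s$ and $us$ of $N'$. So it sends the arrow $rus$ of $N'$ to an identity.

For 2, take $\ONE+J+N+(N\times N)$, with unit $\ONE$. For $a$ in $J$, put
$$
a\cdot n=a\cdot(m,n)=(\varphi(a,n),n),
$$
and put $x\cdot y=x$ for all other pairs of non-units. The last two summands consist of left zeros, and $a\cdot(a'\cdot y)=a\cdot y$ for $a,a'$ in $J$. Associativity and the identity $xyx=xy$ follow. This time $F$ identifies $(s,s)$ and $(us,s)$. Composing with $(r,r)$, we see that it sends $(rus,1_S)$ to an identity. For 3, reverse the product.
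\qed

The next examples show that, in Theorem \ref{au}, exactness cannot be dropped and list objects cannot be replaced by cocompleteness.

\begin{proposition}\label{spaces}
None of the following categories is admissible:
\begin{enumerate}
\item the quasitopos of sets with a binary relation;
\item posets, and topological spaces;
\item the pretopos of compact Hausdorff spaces.
\end{enumerate}
\end{proposition}

\proof
In each case we construct $C$, and $F\colon C\to D$ denotes an arbitrary internal functor with $D$ skeletal.

1. An internal category is an ordinary category $C$ together with a subcategory of $C\times C$. That subcategory is $C(X)$, where $X$ is a single edge with two distinct ends. Let $C$ be indiscrete on $\{0,1,2\}$. Let $C(X)$ consist of the three arrows
$$
(0,0)\to(1,1),\qquad(1,2)\to(0,2),\qquad(2,1)\to(2,0)
$$
and the six identities of their ends. The functor $F$ identifies the three objects. Put $f=F(0\to1)$. Then $D(X)$ contains the endomorphisms $(f,f)$, $(f^{-1},1)$ and $(1,f^{-1})$ of a single object. So $(f,f)$ is invertible in $D(X)$, although $(0,0)\to(1,1)$ is not invertible in $C(X)$.

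2. Let $C$ be the sum of three indiscrete groupoids with two objects each, generated by $f_i\colon a_i\to b_i$ ($i=1,2$) and $h\colon c\to c'$. Order the objects, and their identities, by
$$
a_1<a_2,\quad b_1<b_2,\quad a_1<c,\quad b_1<c,\quad c'<a_2,\quad c'<b_2.
$$
Add the relations $f_1<f_2$, $f_1^{-1}<1_c$ and $1_{c'}<f_2^{-1}$. There is no chain of three elements, and the comparable pairs form a subcategory of $C\times C$. So $C$ is internal to posets.

Let $X$ be the two-element chain. Since $F(c)=F(c')$, we have $F(f_1^{-1})\le F(f_2^{-1})$. Thus $F$ inverts the non-invertible arrow $(f_1,f_2)$ of $C(X)$. For spaces, give $C$ the Alexandrov topology, take for $X$ the Sierpi\'nski space, and use the specialization preorder of $D$.

3. Let $C_0=\mathbb{CP}^2+\{*\}$. Consider the Hermitian bundle on $C_0$ with fibre $\ell\oplus\mathbb C$ over a line $\ell\subseteq\mathbb C^3$, and fibre $\mathbb C$ over $*$. The arrows of $C$ are the linear maps of norm at most $1$ between fibres. They form a closed ball bundle over $C_0\times C_0$, so $C$ is a compact Hausdorff category.

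All lines are isomorphic in $C$, so $F$ sends them to a single object. Let $K$ be the compact group of automorphisms of that object. Fix a line $\ell_0$. The unitary maps $v\colon\ell_0\to\ell$, for varying $\ell$, form the Hopf bundle $S^5\to\mathbb{CP}^2$. The map $\Phi\colon S^5\to K$ given by $\Phi(v)=F(v\oplus1)$ is continuous, and $\Phi(v\lambda)=\Phi(v)\Phi(\lambda)$ for $\lambda\in U(1)=U(\ell_0)$.

Let $\rho$ be a continuous representation of $K$ on $\mathbb C^m$, and let $n_1,\dots,n_m$ be the weights of $\rho\Phi$ on $U(1)$. The associated bundle $S^5\times_{U(1)}\mathbb C^m$ is trivialized by $[v,\eta]\mapsto\rho\Phi(v)\eta$. So its total Chern class $\prod_j(1+n_j\gamma)$ equals $1$ in $H^*(\mathbb{CP}^2;\mathbb Z)=\mathbb Z[\gamma]/(\gamma^3)$. This forces $\sum_jn_j^2=0$. By the Peter--Weyl theorem, $\Phi$ is therefore trivial on $U(1)$.

In particular, $F$ sends the automorphism $u=(-1)\oplus1$ of $\ell_0\oplus\mathbb C$ to an identity. Let $\xi\in\ell_0$ be a unit vector. Define $s\colon\mathbb C\to\ell_0\oplus\mathbb C$ by $s(1)=(\xi,1)/\sqrt2$, and let $r$ be its adjoint. Then $rs=1$ and $rus=0$. So $F$ sends the zero endomorphism of $\mathbb C$ to an identity.
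\qed

\section{The pretorsion theory over a variety}

Varieties are finitary and one-sorted. A term $t(x_1,\dots,x_n)$, with $n\ge1$, is \emph{idempotent} when $t(x,\dots,x)=x$ holds. An idempotent term is a \emph{Taylor term} when, for each $i$, the variety satisfies an identity
$$
t(z_1,\dots,z_n)=t(z_1',\dots,z_n'),\qquad z_j,z_j'\in\{x,y\},\quad z_i=x,\quad z_i'=y.
$$
A variety has such a term exactly when it satisfies a non-trivial idempotent Mal'tsev condition \cite{taylor}. This covers the Mal'tsev, $n$-permutable and congruence modular varieties, as well as all varieties with a semilattice operation. An \emph{expansion} of $\V$ is a variety obtained by adding operations and identities to those of $\V$. We write $\V^\bullet$ for the expansion by one binary operation, with no new identity.

\begin{theorem}\label{taylor}
For a variety $\V$, the following conditions are equivalent:
\begin{enumerate}
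\item $\V$ has a Taylor term;
\item $(\Grpd(\mathcal W),\Sk(\mathcal W))$ is a pretorsion theory in $\Cat(\mathcal W)$ for every expansion $\mathcal W$ of $\V$, including $\V$ itself;
\item $\V^\bullet$ is admissible.
\end{enumerate}
\end{theorem}

We prepare the proof with four lemmas. The first and the third contain arguments of Taylor \cite{taylor} (see also \cite{brady}), in the form that we need.

\begin{lemma}\label{comm}
If $\V$ has a Taylor term, then all endomorphism monoids of a category internal to $\V$ are commutative.
\end{lemma}

\proof
Let $M$ be such a monoid. The Taylor term $t$, being an idempotent functor, restricts to a monoid homomorphism $M^n\to M$. For $A\subseteq\{1,\dots,n\}$, let $t_A(m)$ be its value with $m$ in the places belonging to $A$ and $1$ elsewhere. If $A$ and $B$ are disjoint, then $t_A(m)$ and $t_B(m')$ commute. Moreover $m=t_A(m)t_{A^c}(m)$.

The $i$-th Taylor identity gives $t_A=t_B$, for some $A$ and $B$ with $i\in A$ and $i\notin B$. Hence $m=t_B(m)t_{A^c}(m)$ commutes with $t_{\{i\}}(m')$. As $m'=\prod_it_{\{i\}}(m')$, the monoid $M$ is commutative.
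\qed

\begin{lemma}\label{gaunt}
Let $C$ be a category internal to a variety, with commutative endomorphism monoids. Then there is a conservative internal functor $C\to C''$, with $C''$ skeletal, whose object part is the quotient map $C_0\to C_0/{\cong}$.
\end{lemma}

\proof
Let $\sim$ be the equivalence relation on arrows generated by the pairs $(aub,ab)$, where $u$ is an automorphism of the codomain of $b$. These pairs are stable under composition on either side. They are also stable under each operation $\omega$ applied in one variable, because
$$
\omega(aub,h_2,\dots,h_n)=\omega(a,h_2,\dots,h_n)\,\omega(u,1,\dots,1)\,\omega(b,1,\dots,1),
$$
and similarly in the other places. So $C'=C/{\sim}$ is an internal category with the same objects as $C$.

Suppose that $ab$ has an inverse $c$. The endomorphism $bca$ commutes with $u$. Hence
$$
(aub)(cau^{-1}bc)=a(bca)bc=1,\qquad (cau^{-1}bc)(aub)=ca(bca)b=1,
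$$
and $aub$ is invertible. Applying this to $au$ and $u^{-1}$ gives the converse. Thus $\sim$ preserves invertibility, and $C\to C'$ is conservative. In particular, every automorphism of $C'$ comes from one of $C$, so it is an identity. Two isomorphic objects of $C'$ are therefore joined by exactly one isomorphism.

Let the objects of $C''$ be the isomorphism classes of objects of $C'$. Let its arrows be the classes of arrows of $C'$ under the relation $f\equiv vfv'$, with $v$ and $v'$ invertible. Compose two classes by inserting the unique connecting isomorphism between representatives. The operations preserve isomorphisms, so they pass to $C''$ and are functors there. The internal functor $C'\to C''$ is full and faithful. It follows that $C\to C''$ is conservative and that $C''$ is skeletal.
\qed

For the converse, let $F(X)$ be the free $\V$-algebra on a non-empty finite set $X$. The elements of $F(1)$ are the unary terms, and we write $x$ for the generator. For $u\in F(1)$, let $G_u(X)$ be the fibre over $u$ of $F(X)\to F(1)$. This defines a functor $G_u$ on non-empty finite sets, and $G_u(1)$ is a singleton. Let $P(u)$ be the set of natural transformations from $G_u$ to the inclusion functor $\mathrm{Id}$.

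\begin{lemma}\label{select}
If $\V$ has no Taylor term, then $P(x)$ is not empty.
\end{lemma}

\proof
We must choose a variable for each idempotent term, compatibly with substitutions of variables. Each choice is made in a finite set, so by compactness it suffices to treat finitely many terms. Two idempotent terms $t'$ and $t''$ are both obtained from
$$
t'\bigl(t''(x_{11},\dots,x_{1m}),\dots,t''(x_{k1},\dots,x_{km})\bigr)
$$
by substituting variables. Iterating, we obtain all our terms in this way from a single idempotent term $t$.

As $t$ is not a Taylor term, there is a place $i$ such that $t(\alpha)=t(\beta)$ implies $\alpha_i=\beta_i$, for all tuples $\alpha,\beta$ of variables. Indeed, if $\alpha_i\ne\beta_i$, then replacing $\alpha_i$ by $x$ and every other variable by $y$ gives an $i$-th Taylor identity. The choice $t(\alpha)\mapsto\alpha_i$ is thus well defined and compatible with substitutions.
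\qed

\begin{lemma}\label{hat}
For every small category $B$, the category $\widehat B=\coprod_{u\in F(1)}B^{P(u)}$ carries the structure of a category internal to $\V$.
\end{lemma}

\proof
We claim that every natural transformation $\theta\colon G_{u_1}\times\dots\times G_{u_n}\to\mathrm{Id}$ equals $p\circ\mathrm{pr}_i$ for a unique pair $(i,p)$ with $p\in P(u_i)$. For $n=0$ there is no such $\theta$, since no element of a two-element set is fixed by the transposition.

For $n\ge1$, take $g_j\in G_{u_j}(X_j)$ and evaluate $\theta$ on their images over $X_1+\dots+X_n$. Collapsing each $X_j$ to a point shows that the result lies in a summand $X_i$ whose index does not depend on the $g_j$ or the $X_j$. Collapsing only the other summands shows that the result depends on $g_i$ alone; call it $p(g_i)$. Then $p$ is natural, and naturality along a codiagonal gives $\theta=p\circ\mathrm{pr}_i$. The same evaluation recovers $(i,p)$ from $p\circ\mathrm{pr}_i$, which proves uniqueness.

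Let $\omega$ be an $n$-ary term and put $u=\omega(u_1,\dots,u_n)$. Then $\omega$ induces a natural transformation $G_{u_1}\times\dots\times G_{u_n}\to G_u$. For objects or arrows $b_j$ of $B^{P(u_j)}$, define $\omega(b_1,\dots,b_n)$ in $B^{P(u)}$ by
$$
\omega(b_1,\dots,b_n)(p)=b_i(p'),\qquad\mbox{where }p\circ\omega=p'\circ\mathrm{pr}_i.
$$
This is a functor, being a reindexing. It depends only on the class of $\omega$ modulo the identities of $\V$, and variables act as projections. Moreover, if $p\circ\omega=p'\circ\mathrm{pr}_i$ and $p'\circ\omega_i=p''\circ\mathrm{pr}_k$, then $p\circ\omega(\omega_1,\dots,\omega_n)=p''\circ\mathrm{pr}_k$. By the uniqueness in the claim, the construction respects substitution of terms. So all identities of $\V$ hold in $\widehat B$.
\qed

\medbreak\noindent{\it Proof of Theorem \ref{taylor}}\hspace{1em}
Assume 1. A Taylor term of $\V$ is also one of any expansion, so it suffices to show that $\V$ is admissible. The category $\Cat(\V)$ is locally finitely presentable. Hence the coequalizer $q\colon C\to Q$ of Proposition \ref{crit} exists, and $Q_0=C_0/{\cong}$. The functor $C\to C''$ given by Lemmas \ref{comm} and \ref{gaunt} factors through $q$, so $q$ is conservative. The induced functor $Q\to C''$ is bijective on objects and $C''$ is skeletal, so $Q$ is skeletal. This proves 2, and 2 obviously implies 3.

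Suppose now that $\V$ has no Taylor term. Let $B$ be one of the magma categories of Proposition \ref{bad}, and let $\iota\colon B\to B^{P(x)}\subseteq\widehat B$ be the diagonal. By Lemma \ref{select}, it has a retraction $\pi$: use a projection on $B^{P(x)}$ and a constant functor on the other summands. The operation
$$
a\bullet b=\iota(\pi a\cdot\pi b)
$$
makes $\widehat B$ a category internal to $\V^\bullet$. The functor $\iota$ preserves the binary operation, and it is conservative because it has a retraction. A conservative internal functor from $\widehat B$ to a skeletal category, composed with $\iota$, would contradict Proposition \ref{bad}. So $\V^\bullet$ is not admissible.
\qed

For monoids, no additional operation is needed.

\begin{corollary}\label{monoids}
For a variety $\V$ of monoids, the following conditions are equivalent:
\begin{enumerate}
\item $\V$ is admissible;
\item every member of $\V$ is a semilattice of groups;
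\item $\V$ has a Taylor term.
\end{enumerate}
\end{corollary}

\proof
Each of conditions 1 and 2 implies that $\V$ contains none of the three varieties of Proposition \ref{bad}. From this we deduce both 2 and 3. That suffices, since 3 implies 1 by Theorem \ref{taylor}.

Some identity of $\V$ fails in the first of the three varieties. In that identity, some variable occurs at most once on one side and more often on the other. Setting the other variables equal to $1$ gives $x^{n+1}=x$ for some $n\ge1$. So each member of $\V$ is a union of groups, and hence a semilattice of completely simple semigroups, by Clifford's theorem (see \cite[Chapter 4]{howie}).

If one of these semigroups is not a group, it contains a two-element left zero or right zero semigroup. Say it is a left zero one, and adjoin the unit to it. In any identity of the resulting three-element monoid, both sides have the same variables, in the same order of first occurrence. Such an identity follows from $xyx=xy$. So $\V$ would contain the second variety. The right zero case gives the third. This proves 2.

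In a semilattice of groups, the idempotents $x^n$ are central. The term $t=x_1x_2^{2n-1}x_3x_4^nx_5^n$ is therefore idempotent and satisfies
$$
t(x,x,y,x,y)=t(y,x,x,x,y)=t(y,y,y,y,x),
$$
all three being equal to $x^ny$. It is a Taylor term.
\qed

\begin{remark}
The scope of the two characterizations.
\end{remark}
A variety without a Taylor term can be admissible, as $\Set$ shows. Theorem \ref{taylor} says that having a Taylor term is the weakest condition which guarantees admissibility and is inherited by expansions. We do not classify the individual admissible varieties outside this class. Likewise, we prove the necessity of natural numbers only for locally cartesian closed pretoposes.

\section{Appendix: Natural numbers from integers}

The following result is due to Sattler and W\"arn \cite{SW}, who formulate it for integer objects and prove it in a more general homotopical setting. For the reader's convenience we give a short proof, along their lines, of the case used in Theorem \ref{topos}.

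\begin{proposition}\label{nno}
A locally cartesian closed pretopos in which there is a free group $Z$ on one generator has a natural numbers object.
\end{proposition}

\proof
We may now use first-order intuitionistic logic and function objects. Any subgroup of $Z$ containing the generator is $Z$ itself. Applying this to the centralizer of the generator, and then to the centre, shows that $Z$ is abelian. We write it additively, with generator $1$. Two principles follow.
\begin{itemize}
\item \emph{Induction.} If $0\in S\subseteq Z$ and $z\in S\Leftrightarrow z+1\in S$, then $S=Z$. Indeed, the stabilizer of $S$ is a subgroup containing $1$.
\item \emph{Recursion.} For an automorphism $\sigma$ of $X$ and a global element $x$, there is a map $h\colon Z\to X$ with $h(0)=x$ and $h(z+1)=\sigma h(z)$. It is obtained from the homomorphism from $Z$ to the automorphism group of $X$ sending $1$ to $\sigma$.
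\end{itemize}
Apply recursion to $Z\times\{0,1\}$, starting at $(0,0)$, with $\sigma(z,0)=(z,1)$ and $\sigma(z,1)=(z+1,0)$. By induction, the resulting map is inverse to $(z,i)\mapsto2z+i$. So $Z$ is the disjoint union of its even and its odd elements, and we can define an automorphism of the sum $Z_-+Z_+$ of two copies of $Z$ by
$$
(2z)_-\mapsto z_-,\qquad(2z+1)_-\mapsto(2z+1)_+,\qquad z_+\mapsto(2z)_+.
$$
Apply recursion to it, starting at $1_+$, and let $M\subseteq Z$ be the inverse image of $Z_+$. Then $M$ is complemented, $0\in M$, $-1\notin M$ and $M+1\subseteq M$. The subobject $D=\{z\in M\mid z-1\notin M\}$ is complemented and contains $0$.

Given $s\colon X\to X$ and $x\colon D\to X$, we claim that there is a unique $h\colon M\to X$ such that
\begin{equation}\label{rec}
h(z)=x(z)\ \mbox{ for }z\in D,\qquad h(z)=s(h(z-1))\ \mbox{ for }z\notin D.
\end{equation}
For $n\in Z$, put $[n]=\{z\in M\mid z-n\notin M\}$. Then $[0]$ is empty and $[n]\subseteq[n+1]$. Moreover, if $z\in[n+1]$ and $z\notin D$, then $z-1\in[n]$. So restriction is a bijection from the solutions of (\ref{rec}) on $[n+1]$ to those on $[n]$; its inverse is given by (\ref{rec}) itself. By induction, there is exactly one solution $h_n$ on each $[n]$.

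Each $z\in M$ lies in $[z+1]$. The map $h(z)=h_{z+1}(z)$ solves (\ref{rec}), because $h_{z+1}$ extends $h_z$. It is the only solution, since any solution restricts to $h_n$ on $[n]$.

Thus $M$, with its successor map, is the free object with an endomorphism on $D$. The terminal object is a retract of $D$. Splitting the induced idempotent of $M$ gives the free object with an endomorphism on the terminal object, which is a natural numbers object.
\qed

\end{document}
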